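# Resonances, Jordan algebras and the classification of integrable multicomponent systems of KdV type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the non-triangular evolution systems with KdV scaling and non-degenerate dispersion that admit one non-degenerate higher symmetry. The number of components and the orders $m,m'\ge3$ of the system and the symmetry are arbitrary; for $m>3$ potential systems are excluded. Every such system belongs to a Drinfeld–Sokolov hierarchy on a semisimple Jordan algebra. Besides Svinolupov's Jordan KdV hierarchies there are four infinite series and eleven exceptional hierarchies, the largest with 28 components. In this class one symmetry therefore implies a Lax representation and infinitely many symmetries, and every hierarchy starts at order 3 or 5. We list the third-order systems explicitly.

**MSC classes:** 37K10, 37K30, 17B67, 17C50, 35Q53

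## 1 Introduction

The main idea can be seen on the Hirota–Satsuma system
$$y_t=-\tfrac12y_{xxx}-\tfrac32yy_x+3\varphi\varphi_x,\qquad \varphi_t=\varphi_{xxx}+\tfrac32y\varphi_x .$$
It is Hamiltonian for one of the inhomogeneous brackets that Konyaev [13] describes by Frobenius algebras. Regard $u=(y,\varphi)$ as the element $(y+\varphi,y-\varphi)$ of the algebra $\mathbb C\oplus\mathbb C$, and put $A(y,\varphi)=(-y/2,\varphi)$. The system becomes
$$u_t=(\partial_x^3+2u\circ\partial_x+u_x\circ)\,Au. \tag{1}$$

Two small waves $e^{k_1x}$ and $e^{k_2x}$ in $\varphi$ excite a wave in $y$ with amplitude $2/(k_1^2+k_2^2)$. At a pole of this amplitude, the complex numbers $k_1,k_2,k_1+k_2$ form two short roots and one long root of the root system $B_2$. This is the root system behind the Lax pair of the system. We shall see that one higher symmetry forces the residues of such amplitudes to define a Lie algebra, and that this algebra can be identified.

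Let $u$ take values in $V=\mathbb C^n$, and give $u_{x^j}$ the weight $j+2$. A *system of KdV type of order $m$* is
$$u_t=F=Au_{x^m}+\text{nonlinear terms}, \tag{2}$$
where $F$ is a differential polynomial with constant coefficients, homogeneous of weight $m+2$. For $m=3$ these are all the systems $u_t=Au_{xxx}+C(u,u_x)$ with bilinear $C$. We call (2)

* *non-degenerate* if $A$ is diagonalizable and invertible;
* *integrable* if it is non-degenerate, $m\ge3$, and it commutes with a non-degenerate system of KdV type of some other order $m'\ge3$;
* *irreducible* (non-triangular) if it is nonlinear and there is no subspace $0\ne U\ne V$ for which $u\bmod U$ satisfies a closed system;
* *potential* if it is invariant under the shifts $u\mapsto u+\epsilon c$ for some constant vector $c\ne0$.

For $n=1$, Sanders and Wang [16] proved that only the KdV, Sawada–Kotera and Kaup–Kupershmidt hierarchies occur. For $m=3$ and $A=\operatorname{Id}$, Svinolupov [18] related integrability to Jordan algebras. For non-scalar $A$ there are computer classifications with symmetries of prescribed order, for two components [8] and for one scalar and one vector [19].

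Recently Mikhailov, Novikov and Wang [15] obtained integrability criteria for two-component systems of any odd order and any positive weights. They classified the hierarchies starting at order 3 or 5, and conjectured that all the others are linearizable. Shi [17] treated two-component systems of order four with opposite leading coefficients. Fokas [7] had conjectured that finitely many symmetries imply infinitely many; for triangular systems one symmetry is not enough [1].

We solve the classification problem for the KdV weight with $n$ and $m$ arbitrary. No Hamiltonian structure, recursion operator or Lax pair is assumed.

Several ingredients are known. Amplitudes on resonant manifolds were used as an integrability test by Zakharov and Schulman [20]. Coprimality of dispersion polynomials is the basic tool of [16, 15]. Dorey and Polvara [4] derived root systems from tree amplitudes in relativistic models. The contour argument in Section 4.2 is modelled on vertex algebras. The hierarchies themselves come from the generalized Drinfeld–Sokolov construction [5, 2], whose relation to Svinolupov's equations is described in [3]. What is new is the converse: the construction of the Lie algebra from one symmetry, and the resulting list.

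Section 2 contains the statements and an example. The proofs are in Sections 3–5. The Appendix states the algebraic facts we use.

## 2 Main results of the paper

Let $J=\bigoplus J_i$ be a semisimple complex Jordan algebra with unity $e$. Denote by $r_i$ and $\operatorname{tr}_i$ the rank and trace of the simple ideal $J_i$, and by $L_\xi$ multiplication by $\xi$. The Tits–Kantor–Koecher algebra of $J$ is
$$\mathfrak s=\hat J\oplus\mathfrak s_0\oplus\bar J,\qquad \mathfrak s_0=L_J\oplus\mathfrak k,\qquad\mathfrak k=\operatorname{Der}J=[L_J,L_J].$$
Here $\hat J$ and $\bar J$ are copies of $J$ in degrees $-1$ and $1$, and
$$[L_\xi,\hat\eta]=\widehat{\xi\circ\eta},\qquad [L_\xi,\bar\eta]=-\overline{\xi\circ\eta},\qquad[\bar\xi,\hat\eta]=L_{\xi\circ\eta}-[L_\xi,L_\eta].$$
Each simple ideal of $\mathfrak s$ has exactly one simple root $\alpha_i$ of degree 1. We embed $\mathfrak s$ in an affine Lie algebra $\mathfrak L$ (derived, modulo its centre) in one of two ways.

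**Type I.** $J$ is simple, $\mathfrak L=\mathfrak s[\lambda,\lambda^{-1}]$, and $E=\lambda\hat e$.

**Type II.** Each $J_i$ is labelled by a pair of positive integers $(\mu_i,\nu_i)$ with
$$\sum_i r_i\mu_i\nu_i=4. \tag{3}$$
Add to the Dynkin diagram of $\mathfrak s$ a node $0$, joined only to the nodes $\alpha_i$, with $\alpha_0(\alpha_i^\vee)=-\mu_i$ and $\alpha_i(\alpha_0^\vee)=-\nu_i$. The result is an affine diagram (Appendix, A2). Let $\mathfrak L$ be its algebra and $E$ the Chevalley generator of the new node.

In both cases extend the grading of $\mathfrak s$ by $\deg E=1$. Then $\mathfrak L_0=\mathfrak s_0$ and $[E,\hat J]=[E,\mathfrak k]=0$. Moreover $\mathfrak L=\bigoplus_j\mathfrak g_{j\bmod h}z^j$ for a $\mathbb Z/h$-graded simple Lie algebra $\mathfrak g$. Put
$$\Lambda=\bar e+E,\quad K=\operatorname{ad}\Lambda,\quad \mathfrak m=\operatorname{im}K,\quad\mathfrak z=\ker K,\quad \mathcal L=\partial_x-\Lambda-\hat u .$$

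**Theorem 2.1.** *Every element $\Omega$ of degree $m\ge1$ in the centre of $\mathfrak z$ defines a system of KdV type of order $m$ on $J$, with a Lax representation $\mathcal L_t=[P,\mathcal L]$, $P|_{u=0}=\Omega$. These systems commute. For every $m$ prime to $h$ there is a non-degenerate one. All the non-degenerate ones of order $m\ge3$ are irreducible and integrable.*

The main result is the converse.

**Theorem 2.2.** *Let (2) be irreducible and integrable. If $m>3$, assume that it is not potential. Then, after a linear change of $u$, it belongs to a hierarchy of type I or II.*

The solutions of (3) are easy to list. Let $S_d=\mathbb C\oplus\mathbb C^d$ carry the product
$$(y,\varphi)\circ(y',\varphi')=(yy'+\langle\varphi,\varphi'\rangle,\ y\varphi'+y'\varphi).$$
The algebras of rank two are the $S_d$ with $d\ge1$, where $S_1\cong\mathbb C\oplus\mathbb C$. Let $H_r$ stand for any simple Jordan algebra of rank $r$. In the table the label $(1,1)$ is omitted and $S_0$ means $\mathbb C^{(2,1)}$. The solution $\mathbb C^{(2,2)}$ is the KdV hierarchy, which is of type I.

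| $J$ | $n$ | $\mathfrak g$ | $h$ |
|---|---|---|---|
| simple (type I) | $\dim J$ | $\mathfrak s$ | 2 |
| $S_d^{(1,2)}$, $d\ge1$ | $d+1$ | $\mathfrak{so}_{d+4}$ | 4 |
| $S_d^{(2,1)}$, $d\ge1$ | $d+1$ | $\mathfrak{sl}_{d+3}$ | 6 |
| $\mathbb C^{(1,2)}\oplus S_d$, $d\ge0$ | $d+2$ | $\mathfrak{sl}_{d+5}$ | 10 |
| $S_d\oplus S_{d'}$, $d\ge1$, $d\ge d'\ge0$ | $d+d'+2$ | $\mathfrak{so}_{d+d'+6}$ | 6 |
| $\mathbb C^{(1,4)}$ and $\mathbb C^{(4,1)}$ | 1 | $\mathfrak{sl}_3$ | 6 |
| $\mathbb C^{(1,3)}\oplus\mathbb C$ | 2 | $D_4$ | 12 |
| $\mathbb C^{(3,1)}\oplus\mathbb C$ | 2 | $G_2$ | 6 |
| $\mathbb C\oplus H_3$ | 7, 10, 16, 28 | $F_4,E_6,E_7,E_8$ | 6 |
| $H_4$ | 10, 16, 28 | $E_6,E_7,E_8$ | 6 |

For $n=1$ this is the list of [16]. For $n=2$ we get the five affine algebras that appear in [15]. Every $h$ in the table is prime to 3 or to 5, which gives the following.

**Corollary 2.1.** *A system as in Theorem 2.2 has a Lax representation and infinitely many commuting symmetries. Its hierarchy contains a non-degenerate system of order 3 or 5.*

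**Remark 2.1.** The hypotheses exclude some integrable systems. Every Jordan algebra gives a system with higher symmetries [18], so there is no comparable list of triangular systems. The potential Boussinesq hierarchy shows that the extra assumption for $m>3$ is needed. Hierarchies without two non-degenerate members, such as Ito's, are not covered, nor are other weights.

In order three the answer is explicit.

**Theorem 2.3.** *Up to a linear change of $u$ and a scaling of $t$, the irreducible integrable systems $u_t=Au_{xxx}+C(u,u_x)$ are exactly the systems (1) for the following pairs $(J,A)$:*

1. *$J$ is simple and $A=\operatorname{Id}$;*
2. *$J=S_d$, $d\ge1$, and $A(y,\varphi)=(-y/2,\ \varphi)$;*
3. *$J=\mathbb C\oplus S_d$, $d\ge0$, and $A(w,y,\varphi)=\big(\frac{6y-w}5,\ \frac{3w-8y}{10},\ \varphi\big)$.*

Thus one symmetry forces the operator of [13] to appear, with a Jordan algebra in place of an associative one. For a commutative associative algebra with a Frobenius form $\kappa$ and a self-adjoint $A$, system (1) is the flow of the Hamiltonian $\frac12\int\kappa(Au,u)\,dx$ for the inhomogeneous bracket.

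**Corollary 2.2.** *Over all commutative Frobenius algebras and all such quadratic Hamiltonians, there are exactly four irreducible integrable systems: KdV, case 2 with $d=1$, and case 3 with $d=0,1$. None has more than three components.*

### 2.1 Example: two scalars and a vector

Cases 1 and 2 are Svinolupov's systems and the vector Hirota–Satsuma system (see [19]). Case 3 reads
$$\begin{aligned}5w_t&=(6y-w)_{xxx}+12wy_x+6yw_x-3ww_x,\\ 10y_t&=(3w-8y)_{xxx}+6yw_x+3wy_x-24yy_x+30\langle\varphi,\varphi_x\rangle,\\ 10\varphi_t&=10\varphi_{xxx}+(12y+3w)\varphi_x+6(w-y)_x\varphi .\end{aligned}$$
The eigenvalues of $A$ are $-\frac12\pm\frac3{10}\sqrt5$ and, for $d\ge1$, also $1$. A direct computation gives the scalar Lax form $L_t=[(L^{3/5})_+,L]$, where
$$L=\big(\partial_x^3+2y\partial_x+y_x+\langle\varphi,\partial_x^{-1}\varphi\rangle\big)\big(\partial_x^2+\tfrac12w\big).$$
For $d=0,1$ these are Drinfeld–Sokolov systems of types $A_4^{(2)}$ and $A_5^{(2)}$. For $d\ge2$ we know of no earlier appearance.

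## 3 Proof of Theorem 2.1

We first introduce the amplitudes, which are used in all the proofs. Let (2) be non-degenerate with $m\ge3$. Take vectors $\xi_i$ with $A\xi_i=a_i\xi_i$, variables $k_i$, and commuting parameters $\epsilon_i$ with $\epsilon_i^2=0$. Put $\omega_i=a_ik_i^m$. For a set $I$ of indices, $k_I$ and $\omega_I$ denote sums and $\epsilon_I$ a product. There is a unique solution
$$u=\sum_{I\ne\emptyset}\epsilon_I\Phi_Ie^{k_Ix+\omega_It},\qquad\Phi_{\{i\}}=\xi_i . \tag{4}$$
It is given by the recursion
$$(\omega_I-k_I^mA)\Phi_I=\sum F_r(\Phi_{I_1},\dots,\Phi_{I_r};k_{I_1},\dots,k_{I_r}). \tag{5}$$
The sum runs over the partitions of $I$ into $r\ge2$ blocks, and $F_r$ is the polarized symbol of the part of $F$ of degree $r$. Extending multilinearly, we get rational functions $\Phi_N(\xi_1,\dots,\xi_N;k_1,\dots,k_N)$. They are symmetric in the pairs $(\xi_i,k_i)$ and homogeneous of degree $2-2N$.

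**Semisimplicity of $\Lambda$.** In type I it is clear in the $\mathfrak{sl}_2$ spanned by $\hat e,L_e,\bar e$. In type II we have $[L_\xi,E]=\ell(\xi)E$, where $\ell=\frac12\sum\mu_i\operatorname{tr}_i$. Hence
$$K\hat\xi=L_\xi,\quad K^2\hat\xi=\bar\xi-\ell(\xi)E,\quad K^3\hat\xi=[E,\bar\xi+\ell(\xi)\bar e],\quad[K^3\hat\xi,\hat\eta]=-Q(\xi,\eta)E, \tag{6}$$
where $Q(\xi,\eta)=\ell(\xi\circ\eta)+\ell(\xi)\ell(\eta)$. The form $Q$ is non-degenerate, since $1+\ell(e)\neq0$.

Let $\Lambda=\Lambda_s+\Lambda_n$ be the Jordan decomposition. The Jacobson–Morozov theorem in the centralizer of $\Lambda_s$ gives $X\in\mathfrak L_0$ with $[X,\Lambda]=\Lambda_n$. Then $K^2X=0$, so $X\in\mathfrak k$ by (6), and $\Lambda_n=0$.

Thus $\mathfrak L=\mathfrak m\oplus\mathfrak z$, with $\mathfrak m_0=L_J$ and $\mathfrak z_0=\mathfrak k$. We identify $\mathfrak m$ with $J[k,k^{-1}]$ so that $L_\xi=\xi k$ and $K$ is multiplication by $k$. Then $\hat\xi_{\mathfrak m}=\xi$. The element $\Omega$ is semisimple, so it acts on $\mathfrak m$ as $Ak^m$ with $A$ diagonalizable.

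**The flows.** We follow [5, 2]. Solving degree by degree, we find a series $\Theta$ in $\mathfrak m_{<0}$ with differential polynomial coefficients such that $e^{\operatorname{ad}\Theta}\mathcal L-(\partial_x-\Lambda)$ lies in $\mathfrak z_{<0}$. Then $R=e^{-\operatorname{ad}\Theta}\Omega$ commutes with $\mathcal L$.

Consider the second grading of $\mathfrak L$, in which $\mathfrak s$ has degree 0 and $E$ has degree 1. Let $R_+$ be the non-negative part of $R$ and $R^{(-1)}$ its part of degree $-1$. Then
$$[\mathcal L,R_+]=[E,R^{(-1)}]\in\hat J\oplus\mathfrak s_0 .$$
This element is orthogonal to $\mathfrak k$, so its $\mathfrak s_0$-component has the form $L_v$. For $P=R_++\hat v$ we get $[\mathcal L,P]\in\hat J$, and we put $\hat u_t=[\mathcal L,P]$. The component of $R$ in $\mathfrak L_j$ has weight $m-j$, so this system is of KdV type.

Let $R',P',t'$ belong to a second flow. The series $R'_t-[P,R']$ commutes with $\mathcal L$ and vanishes at $u=0$. After conjugation by $e^{\operatorname{ad}\Theta}$ it lies in $\mathfrak z$ and its top coefficient is constant, so it is zero. Together with $[R,R']=0$ this gives
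$$P'_t-P_{t'}-[P,P']=\hat w,\qquad w=v'_t-v_{t'}.$$
Hence $[\partial_t,\partial_{t'}]\mathcal L=L_w-\hat w_x$. The left side lies in $\hat J$, so $w=0$ and the flows commute.

Linearize $\hat u_t=P_x-[\Lambda+\hat u,P]$ at $u=0$, substitute $u=\xi e^{px}$, and evaluate the $\mathfrak m$-component at $k=p$. This shows that the linear part of the flow is $Au_{x^m}$.

**Non-degenerate flows.** We use Springer's Galois argument for regular eigenvectors. Let $\mathfrak c\subset\mathfrak g$ be the centre of the centralizer of $\Lambda|_{z=1}$. Its non-zero weights in $\mathfrak g$ span a rational form of $\mathfrak c^*$, and the grading automorphism permutes them. None of them vanishes on $\mathfrak c\cap\mathfrak g_1$. By Galois conjugation none vanishes on $\mathfrak c\cap\mathfrak g_m$ when $m$ is prime to $h$. A generic $\Omega$ of degree $m$ therefore has invertible $A$. In particular all non-degenerate flows of order $m\geq3$ are integrable.

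**Irreducibility.** We claim that for these flows the expansion at $p=\infty$ is
$$\Phi_2(\xi,\eta;p,k-p)=\sum_{j\ge0}p^{-j-1}[K^j\hat\xi,\hat\eta]_{\mathfrak m}(k). \tag{7}$$
Substitute (4) in the Lax equation. Let $\delta=k_I-K$ and $\partial=\omega_I-\operatorname{ad}\Omega$ act on the coefficient of $\epsilon_I$; both satisfy the Leibniz rule. We get
$$\partial\hat\xi_i=\delta P_i,\qquad\partial\hat\Phi_2=\delta P_{12}-[\hat\xi_1,P_2]-[\hat\xi_2,P_1].$$
Work with formal series in $k_1^{-1}$, keeping $k_1+k_2$ fixed, and put $\Xi=\sum k_1^{-j-1}K^j\hat\xi_1$. Then $\hat\xi_1=\delta\Xi$ and $P_1=\partial\Xi$, so
$$\partial\big(\hat\Phi_2-[\Xi,\hat\xi_2]\big)=\delta\big(P_{12}-[\Xi,P_2]\big).$$
Evaluation of the $\mathfrak m$-component at $k=k_1+k_2$ kills the right side and proves (7).

Suppose that $u\bmod U$ satisfies a closed system, with $U\ne0$. Then $\Phi_2(U,J)\subset U$. The term $j=1$ of (7) shows that $U$ is an ideal of $J$, which settles type I. In type II, (6) gives $E_{\mathfrak m}=-ek^2/(1+\ell(e))$, so the term $j=3$ shows that $e\in U$. Hence $U=J$. ∎

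## 4 Proof of Theorem 2.2

Let (2) be integrable, with symmetry $u_{t'}=G=Bu_{x^{m'}}+\cdots$. The linear terms give $AB=BA$. We take the $\xi_i$ to be common eigenvectors, with $B\xi_i=b_i\xi_i$.

### 4.1 The poles of the amplitudes

We shall use the following principle several times.

$(*)$ *A solution $\sum_{I\neq\emptyset}\epsilon_IR_Ie^{k_Ix+\omega_It}$ of the linearization of (2) along (4) has $AR_{\{j\}}=a_jR_{\{j\}}$ and $R_I=\sum_{j\in I}\Phi_I(\dots,R_{\{j\}},\dots)$.*

Indeed, the right side is the variation of (4) with respect to the $\xi_j$, and the linearized recursion determines $R_I$ for $|I|\ge2$.

**Lemma 4.1.** *The systems $F$ and $G$ have the same amplitudes.*

*Proof.* $G(u)$ solves the linearization, with $R_{\{j\}}=b_jk_j^{m'}\xi_j$. By $(*)$ its coefficients are $\big(\sum_{j\in I}b_jk_j^{m'}\big)\Phi_I$. This is the recursion (5) for $G$. ∎

**Lemma 4.2.** *Let $N\ge3$, and let all $a_i,b_i$ be non-zero. The polynomials*
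$$\sum_{i=1}^Na_ik_i^m-a_0\Big(\sum k_i\Big)^m,\qquad\sum_{i=1}^Nb_ik_i^{m'}-b_0\Big(\sum k_i\Big)^{m'}$$
*can have a common irreducible factor only if $N=3$, and then this factor is some $k_i+k_j$.*

*Proof.* We may assume $m'>m$, so $m'\ge4$. First let $N=3$. Put $k_4=-k_1-k_2-k_3$ and absorb signs into $a_4=\pm a_0$, $b_4=\pm b_0$. We get two curves $\sum_1^4a_ik_i^m=0$ and $\sum_1^4b_ik_i^{m'}=0$ in the projective plane $\sum_1^4k_i=0$. Let $\Gamma$ be a common component.

Suppose that $\Gamma$ contains a point $k^0$ with $k^0_4=0$ and $k^0_1k^0_2k^0_3\ne0$. Parametrize a branch by $k_i=k_i^0e^{\sigma_i(\tau)}$, $i\le3$, where $\sigma_3=0$ and $\sigma=s\tau^d+\cdots$ with $s\ne0$, $d\geq1$. Then $k_4=O(\tau^d)$. With $\alpha_i=a_i(k_i^0)^m$ and $\beta_i=b_i(k_i^0)^{m'}$ we have
$$\sum\alpha_ie^{m\sigma_i}=O(\tau^{3d}),\qquad\sum\beta_ie^{m'\sigma_i}=O(\tau^{3d}).$$
Both $\alpha$ and $\beta$ annihilate $(1,1,1)$ and $s$, so they are proportional. Therefore $\sum\alpha_i\sigma_i+\frac m2\sum\alpha_i\sigma_i^2=O(\tau^{3d})$, and the same holds with $m'$ in place of $m$. Hence
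$$\sum\alpha_i=\sum\alpha_is_i=\sum\alpha_is_i^2=0 .$$
As $s_3=0$, the last two equations give $s_1=s_2\ne0$ and $\alpha_1+\alpha_2=0$. Then $\alpha_3=0$, a contradiction.

So $\Gamma$ meets each line $k_i=0$ only at *vertices*, the points where two coordinates vanish. Each of these lines contains three vertices. Suppose that the vertex $(1,-1,0,0)$ lies on the second curve. The curve is smooth there, with local equation $k_1+k_2=O(k_3^{m'})$, so it is transversal to $k_4=0$. It follows that $\deg\Gamma\le3$.

Moreover, $\Gamma$ passes through a vertex, where it has contact of order at least 4 with a line $k_i+k_j=0$. By Bézout's theorem $\Gamma$ is that line. In this case each $a_i$ equals another one up to sign.

For $N>3$ substitute $k_i=t_ik$ for $i\ge3$, where $\sum t_i=1$. For generic $t$ we have $\sum b_it_i^{m'}\ne0$ and $\sum a_it_i^m\notin\{0,\pm a_0,\pm a_1,\pm a_2\}$. A common factor would restrict to a common factor in three variables, which is impossible by the case $N=3$. ∎

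By (5), the two lemmas and induction, **all poles of $\Phi_N$ lie on the hyperplanes $k_i=0$ and $k_i=\theta k_j$**, where $\theta$ runs over a fixed finite set.

Next we find the polar parts. Residues are taken in $k_1$. By (5) and homogeneity, $\Phi_2$ has at most a simple pole on $k_1=-k_2$, with residue $c(\xi_1,\xi_2)/k_2$ for a constant vector $c(\xi_1,\xi_2)$. Let $W\subset V$ be the span of these vectors.

**Lemma 4.3.**

(a) *The pole on $k_1=0$ is at most simple, and*
$$\operatorname{Res}\Phi_N=-\sum_{j\ge2}\Phi_{N-1}(\xi_2,\dots,D_{\xi_1}(k_j)\xi_j,\dots).$$
*Here $kD_\xi(k)$ is a constant matrix commuting with $A$.*

(b) *On $k_1=\theta k_2$ with $\theta\ne0,-1$, the following difference has no pole:*
$$\Phi_N-\Phi_{N-1}\big(\Phi_2(\xi_1,\xi_2;k_1,k_2),\xi_3,\dots;k_1+k_2,k_3,\dots\big).$$

(c) *The pole on $k_1=-k_2$ is at most simple, and for $N\ge3$*
$$\operatorname{Res}\Phi_N=\sum_{j\ge3}\Phi_{N-2}\big(\xi_3,\dots,Z(\xi_1,\xi_2;k_2,k_j)\xi_j,\dots\big).$$
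*Here $Z(q,k)$ commutes with $A$ and is homogeneous of degree $-3$. As $q\to\infty$ it is $O(q^{-2})$, and it is $O(q^{-3})$ if $W=0$. The system is invariant under shifts by $W$.*

*Proof.* Iterating (5) writes $\Phi_I$ as a sum over nested families of subsets $I'\subset I$. Each term is a polynomial divided by one factor $\Delta_{I'}=\omega_{I'}-ak_{I'}^m$ for every $I'$ in the family, where $a$ is an eigenvalue of $A$. Since the eigenvalues are non-zero, $\Delta_{I'}$ can vanish identically on our hyperplanes only in these cases:

* on $k_1=0$, for $I'=\{1,j\}$, to first order;
* on $k_1=\theta k_2$ with $\theta\ne0,-1$, for $I'=\{1,2\}$;
* on $k_1=-k_2$, for $I'=\{1,2\}$, or for $I'=\{1,2,j\}$ and $a=a_j$, each to first order.

(a) A nested family contains at most one set $\{1,j\}$, so the pole is simple. The residues satisfy the linearized recursion, and $(*)$ applies.

(b) Only families containing $\{1,2\}$ contribute to the pole. In them, the component of $\Phi_2$ with eigenvalue $a$ enters as a wave of frequency $\omega_1+\omega_2$. Replacing this frequency by $a(k_1+k_2)^m$ changes the result by a regular multiple of $\Delta_{\{1,2\}}$ times that component, and this product is regular.

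(c) Put $c=c(\xi_1,\xi_2)$. Let $F^c$ be the derivative of $F$ along the constant shift by $c$, and let $C_1u_{x^{m-2}}$ be its linear part. For $I=\{1,2,3\}$ the right side of (5) has residue $k_2^{-1}k_3^{m-2}C_1\xi_3$. Let $\pi$ be a common left eigenvector of $A$ and $B$, with $\pi A=a\pi$.

If $a=a_3$, the coefficient of $(k_1+k_2)^{-2}$ in $\pi\Phi_3$ is
$$\frac{k_3^{m-2}\,\pi C_1\xi_3}{mk_2\big(a_1(-k_2)^{m-1}-a_3k_3^{m-1}\big)} .$$
If this is non-zero, it decays exactly as $k_2^{-m}$ when $k_2\to\infty$. The same computation for $G$ gives the rate $k_2^{-m'}$. So it vanishes. Thus $\Phi_3$ has at most a simple pole, and by (5) so has every $\Phi_N$.

Only the polar hyperplanes $k_3=0$ and $k_1+k_2=0$ pass through the point $(-1,1,0)$. Hence $k_3(k_1+k_2)\Phi_3$ is regular there, and $\operatorname{Res}\Phi_3$ has at most a simple pole at $k_3=0$. For $a\ne a_3$ we have
$$\pi\operatorname{Res}\Phi_3=\frac{\pi C_1\xi_3}{(a_3-a)k_2k_3^2},$$
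so $\pi C_1\xi_3=0$ in this case too. Therefore $C_1=0$ and $\operatorname{Res}\Phi_3=Z(k_2,k_3)\xi_3$, where $Z$ commutes with $A$.

By homogeneity, the bound on the pole at $k_3=0$ gives $Z=O(k_2^{-2})$. If $W=0$, then by (a) the function $k_3(k_1+k_2)\Phi_3$ vanishes at $(-1,1,0)$, and $Z=O(k_2^{-3})$.

The residues $R_I=\operatorname{Res}\Phi_{I\cup\{1,2\}}$ satisfy the linearized recursion with the source $k_2^{-1}F^c(u)$. By $(*)$ it remains to show that $F^c=0$. Otherwise let $r\ge2$ be the lowest degree of a term of $F^c$. For $|I|=r$ and suitable $\xi_j$,
$$R_I=\sum_j\Phi_I(\dots,Z\xi_j,\dots)+k_2^{-1}\Psi,\qquad\Psi=(\omega_I-k_I^mA)^{-1}F^c_r\ne0 . \tag{8}$$
The function $\Psi$ is independent of $k_2$, has degree $-2r$, and by (8) has poles only on our hyperplanes. For $r\ge3$ the list above allows at most three simple poles, which is incompatible with the degree.

For $r=2$ and $I=\{3,4\}$, the degree forces a pole on some $k_3=\theta k_4$ with $\theta\ne0,-1$. Apply (b) to this hyperplane and take the residue on $k_1=-k_2$. This is legitimate, as no other polar hyperplane contains their intersection. We find that $R_I-Z(k_2,k_3+k_4)\Phi_I$ has no pole on $k_3=\theta k_4$. Since $Z=O(k_2^{-2})$, the term of order $k_2^{-1}$ in (8) shows that $\Psi$ has no pole there either. This is a contradiction. ∎

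In particular, **$W=0$ if the system is not potential.**

**Lemma 4.4.** (i) *Two integrable systems with the same $m$, $A$ and $\Phi_2$ coincide.* (ii) *If $AU\subset U$ and $\Phi_2(U,V)\subset U$, then $u\bmod U$ satisfies a closed system.*

*Proof.* In (i) let $\Psi_N$ be the difference of the amplitudes. In (ii) let it be $\Phi_N\bmod U$ with one argument in $U$. Suppose that $\Psi_{N'}=0$ for $N'<N$. By (a) and (b), $\Psi_N$ has only simple poles on $k_i+k_j=0$. For $N=3$ its degree is $-4$, so it vanishes. For $N>3$ it has no poles by (c), so it vanishes again. Finally, (5) recovers the symbols $F_r$ from the amplitudes. ∎

### 4.2 The Lie algebra of residues

Put $\mathfrak m=V[k,k^{-1}]$, with $\deg\xi k^{j+1}=j$. Let $\mathcal Z$ be the Lie algebra of Laurent polynomials in $k$ whose coefficients are matrices commuting with $A$, graded by the power of $k$. It acts on $\mathfrak m$. For $f,g\in\mathfrak m$ define
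$$[f,g]_{\mathfrak m}(k)=\sum_{p\ne0,k,\infty}\operatorname{Res}_p\Phi_2\big(f(p),g(k-p);p,k-p\big)\,dp,$$
$$[f,g]_{\mathfrak z}(k)=\sum_{q\ne0,\infty}\operatorname{Res}_qZ\big(f(-q),g(q);q,k\big)\,dq .$$
Let $\mathfrak z'\subset\mathcal Z$ be the subalgebra generated by $k$, $Ak^m$, all $D_\xi$ and all $[f,g]_{\mathfrak z}$. The formula $[f,g]=[f,g]_{\mathfrak m}+[f,g]_{\mathfrak z}$ and the action of $\mathfrak z'$ define a graded skew-symmetric bracket on $\mathfrak L'=\mathfrak m\oplus\mathfrak z'$.

The coefficients of $[\xi k^i,\eta k^j]$ are exponential polynomials in $(i,j)\in\mathbb Z^2$. Recall that an exponential polynomial on $\mathbb Z$ which vanishes on a half-line vanishes identically.

Put $\hat\xi=\xi-D_\xi\in\mathfrak L'_{-1}$ and $K=\operatorname{ad}k$. By Lemma 4.3(a), $[K^j\hat\xi,\hat\eta]_{\mathfrak m}$ is the sum of *all* finite residues of $p^j\Phi_2(\xi,\eta;p,k-p)\,dp$. Hence **formula (7) holds for the given system.** In particular
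$$[\hat\xi,\hat\eta]_{\mathfrak m}=-c(\xi,\eta)k^{-1}. \tag{9}$$

**Lemma 4.5.** *$\mathfrak L'$ is a Lie algebra, and $[[\hat V,\hat V],\hat V]=0$. If $W=0$, then $[\hat V,\hat V]=0$ and $[\mathfrak m_0,\hat V]\subset\hat V$.*

*Proof.* We realize the bracket by operators. Let $\mathcal S$ be the space of linear maps from the tensor algebra of $\mathfrak m$ to $V[x]$. The algebra $\mathcal Z$ acts on tensors by derivations. For $f\in\mathfrak m$, $Z\in\mathcal Z$ and $\psi\in\mathcal S$ put
$$(\varrho(f)\psi)(X)=\psi(Xf),\qquad(\varrho(Z)\psi)(X)=-\psi(ZX).$$
Then $\varrho$ is a representation of $\mathcal Z$, and $[\varrho(Z),\varrho(f)]=\varrho(Zf)$. Call $\psi$ *constant* if $\psi(1)\in V$ and $\psi$ vanishes on non-empty words. All the operators $\varrho$ kill constants.

Define $\phi\in\mathcal S$ by $\phi(1)=0$ and
$$\phi(f_1\cdots f_N)=\oint_{|k_1|\gg\dots\gg|k_N|}e^{(k_1+\dots+k_N)x}\,\Phi_N\big(f_1(k_1),\dots,f_N(k_N)\big)\prod\frac{dk_i}{2\pi \mathrm i}.$$
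We have $\phi(\xi k^{-d-1})=\xi x^d/d!$ for $d\geq0$. So $\phi(f)$ determines the terms of $f$ with negative powers of $k$. By Lemma 4.3(a),
$$\varrho(\hat\xi)\phi=0,\qquad\varrho(\xi k)\phi=0 . \tag{10}$$

Put $\phi_Y(X)=\phi(XY)$ and $T_{f,g}=[\varrho(f),\varrho(g)]-\varrho([f,g]_{\mathfrak m})$. Let $p,q$ be the variables of $f,g$. The difference $\phi(XfgY)-\phi(XgfY)$ is the integral of the residues at the points $p=\theta q$, $\theta\ne0$. By Lemma 4.3(b), after the change of variable $k=p+q$, the points with $\theta\ne-1$ contribute $\phi(X[f,g]_{\mathfrak m}Y)$.

At $\theta=-1$ use Lemma 4.3(c). The variables of $X$ lie outside the $q$-contour, and those of $Y$ lie inside. We obtain
$$T_{f,g}\phi_Y=-\varrho(Z^0)\phi_Y+\phi_{Z^\infty Y}, \tag{11}$$
where $Z^0$ and $-Z^\infty$ are the residues of $Z(f(-q),g(q);q,k)\,dq$ at $0$ and $\infty$. For $Y=1$ one must add the constant $\operatorname{Res}_0c(f(-q),g(q))\,dq/q$. Since $Z^\infty-Z^0=[f,g]_{\mathfrak z}$, on the span $\mathcal M$ of all the $\phi_Y$ we have
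$$[T_{f,g},\varrho(f')]=\varrho([f,g]_{\mathfrak z}f').$$

The operator $\mathcal K=\partial_x+\varrho(k)$ sends $\phi_Y$ to $\phi_{kY}$. Let $\mathcal T$ be the Lie algebra of operators $T$ on $\mathcal M$ which commute with $\mathcal K$ and satisfy $[T,\varrho(f)]=\varrho(Z_Tf)$ for some $Z_T\in\mathcal Z$ and all $f$. Taking $f$ of very negative degree shows that $Z_T$ is unique, so $T\mapsto Z_T$ is a homomorphism.

The algebra $\mathcal T$ contains $\mathcal K$. It contains $\varrho(D_\xi)$, which preserves $\mathcal M$ by (10). It also contains $T_{f,g}$, because $[\mathcal K,T_{f,g}]=T_{kf,g}+T_{f,kg}=0$ by (11).

Let $\Delta$ be the Jacobiator of three monomials of $\mathfrak m$, or of two monomials and a homogeneous $Z_T$. The Jacobi identity for operators gives
$$\varrho(\Delta_{\mathfrak m})+T'=0,\qquad T'\in\mathcal T,\quad Z_{T'}=\Delta_{\mathfrak z}.$$
Commuting with $\mathcal K$ gives $\varrho(k\Delta_{\mathfrak m})=0$. So $\Delta_{\mathfrak m}=0$ when the total degree is sufficiently negative. As $\Delta_{\mathfrak m}$ is an exponential polynomial in the degrees, it always vanishes. Then $T'=0$ and $\Delta_{\mathfrak z}=0$.

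The remaining generator $Ak^m$ is central in $\mathcal Z$. It is a derivation because $(\omega_1+\omega_2-Ak^m)\Phi_2$ is a polynomial, and because $Z\ne0$ only when $\omega_1+\omega_2$ vanishes on $k_1=-k_2$. Thus $\mathfrak L'$ is a Lie algebra.

By the decay of $Z$, we have $Z^\infty=0$ if $\deg f+\deg g\le-2$. If $W=0$, this holds also in total degree $-1$. In these total degrees (11) gives
$$[\varrho(X),\varrho(X')]\phi=\varrho([X,X'])\phi+\text{constant},\qquad X,X'\in\mathfrak L'.$$
Let $\mathfrak n$ be the space of $X\in\mathfrak L'$ for which $\varrho(X)\phi$ is constant. By (10), $\mathfrak n$ contains $\hat V$, $[\hat V,\hat V]$ and $[[\hat V,\hat V],\hat V]$. If $W=0$, it also contains $[\mathfrak m_0,\hat V]$.

Evaluation on words of length one shows that $\mathfrak n\cap\mathfrak z'=0$. Evaluation at $1$ shows that an element of $\mathfrak n$ of degree $-3$ has no $\mathfrak m$-component. So $\mathfrak n_{-3}=0$ and $\mathfrak n_{-1}=\hat V$. Together with (9), this proves the remaining claims. ∎

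### 4.3 The Lie algebra is affine

From now on assume the hypotheses of Theorem 2.2. Let $\mathfrak L=\mathfrak m+[\mathfrak m,\mathfrak m]=\mathfrak m\oplus\mathfrak z$. It is an ideal of $\mathfrak L'$.

**Lemma 4.6.** *$W=0$, and $\mathfrak L'=\mathfrak L$ is a loop algebra $\bigoplus\mathfrak g_{j\bmod h}z^j$ with $\mathfrak g$ simple.*

*Proof.* Call $U\subset V$ *stable* if $\mathfrak u=U[k^{\pm1}]$ is $\mathfrak z'$-invariant and contains $[\mathfrak u,\mathfrak m]_{\mathfrak m}$ and $[\mathfrak u,\mathfrak m]_{\mathfrak z}\mathfrak m$.

*Step 1: a proper stable subspace $U$ containing $W$ is zero.* For $\xi\in U$ consider $\Phi_2(\xi,\eta;p,k-p)\bmod U$. The sum of its residues at $p\ne0,k,\infty$ against every power of $p$ vanishes, so it has no poles at these points. It has no pole at $p=k$, because $D_\eta$ preserves $\mathfrak u$. It is $O(p^{-2})$ at infinity, because $W\subset U$. Only a simple pole at $0$ remains, so the function vanishes. Lemma 4.4(ii) and irreducibility give $U=0$.

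Now fix a maximal proper stable subspace $U$, and factor $\mathfrak L'$ by the ideal $\mathfrak u\oplus\{Z\in\mathfrak z':Z\mathfrak m\subset\mathfrak u\}$. Until the end of the proof our notation refers to the quotient. Thus $\mathfrak m=(V/U)[k^{\pm1}]$, the algebra $\mathfrak z'$ acts faithfully, and there are no non-trivial stable subspaces.

*Step 2: $\mathfrak L$ is not abelian.* Suppose it is. By Lemma 4.5 the $D_\xi$ generate a nilpotent Lie algebra, which commutes with $A$. By Lie's theorem $\dim V/U=1$. Then $[\hat\xi,\hat\eta]=D_\eta\xi-D_\xi\eta$ is killed by all the scalars $D_\zeta$, so it is zero. By (9) and Step 1, $W=U=0$ and $n=1$.

Now $[\xi k,\hat\xi]=kD_\xi\xi$ lies in $\hat V\cap\mathfrak m$, which forces $D_\xi=0$. So $\Phi_2$ has no poles and vanishes. By Lemma 4.4(i) the system is linear, a contradiction.

*Step 3: every non-zero graded ideal $\mathfrak J$ of $\mathfrak L'$ contains $[\mathfrak L,\mathfrak L]$.* The sequences $i\mapsto[\xi k^i,\eta k^{j-i}]$ satisfy a linear recurrence of some order $N_0$, independent of $j$ and with non-zero characteristic roots. Since $\mathfrak m$ generates $\mathfrak L$, we get:

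$(**)$ *A graded ideal of $\mathfrak L$ containing $N_0$ consecutive spaces $\mathfrak m_i$ contains $[\mathfrak L,\mathfrak L]$.*

Let $U'$ be the space of $\xi$ with $\xi k^i\in\mathfrak J$ for all large $i$. Applying $K$, we see that the $\mathfrak m$-component of every element of $\mathfrak J$ lies in $U'[k^{\pm1}]$. By faithfulness $U'\ne0$. For $\xi\in U'$ and large $i$, both components of $[\xi k^i,g]$ lie in $\mathfrak J$. So the conditions of stability hold for large $i$, and hence for all $i$. Therefore $U'=V/U$, and $(**)$ applies.

*Step 4: $[\mathfrak L,\mathfrak L]=\mathfrak L$.* By the proof of Step 3, the non-zero ideal $[\mathfrak L,\mathfrak L]=[\mathfrak L,\mathfrak m]$ contains some $\mathfrak m_j$. Choose homogeneous brackets $[X_\alpha,g_\alpha]$ with $g_\alpha\in\mathfrak m$ whose $\mathfrak m$-components form a basis of $\mathfrak m_j$. Replace $g_\alpha$ by $k^ig_\alpha$. The determinant of the $\mathfrak m$-components is a non-zero exponential polynomial in $i$, so it is non-zero for arbitrarily negative $i$. Applying powers of $K$ gives $\mathfrak m\subset[\mathfrak L,\mathfrak L]$.

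*Step 5: $\mathfrak L$ is graded simple.* By $(**)$ and Zorn's lemma, $\mathfrak L$ has a maximal proper graded ideal $\mathfrak J$. Also by $(**)$, $\mathfrak L/\mathfrak J$ is non-zero in at least one of any $N_0$ consecutive degrees.

Suppose that a homogeneous $\delta\in\mathfrak z'$ does not preserve $\mathfrak J$. Then $\mathfrak J+\delta\mathfrak J=\mathfrak L$. Let $\mathfrak J^r$ be the lower central series of $\mathfrak J$, with $\mathfrak J^1=\mathfrak J$. For $X_i\in\mathfrak J$,
$$\delta^r[X_1,[\dots,X_r]]\equiv r!\,[\delta X_1,[\dots,\delta X_r]]\pmod{\mathfrak J},$$
and $\delta^r\mathfrak J^{r+1}\subset\mathfrak J$. So $\delta^r$ induces a homogeneous surjection $\mathfrak J^r/\mathfrak J^{r+1}\to\mathfrak L/\mathfrak J$ for every $r$. This contradicts the finite dimension of $\mathfrak L_1\oplus\dots\oplus\mathfrak L_{N_0}$. Hence $\mathfrak J$ is an ideal of $\mathfrak L'$, and $\mathfrak J=0$ by Steps 3 and 4.

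*Step 6: $\mathfrak L$ is a loop algebra and $\mathfrak z'=\mathfrak z$.* The dimensions of the $\mathfrak L_j$ are bounded, so Mathieu's theorem (A4) applies. The two algebras of vector fields are excluded: their derivations are inner and their commuting elements are proportional, whereas $k$ and $Ak^m$ commute and are not proportional. So $\mathfrak L$ is a loop algebra.

By A4, $K=\operatorname{ad}\Lambda+\gamma z^2\partial_z$. If $\gamma\ne0$, then $h=1$, and $K$ is injective on $\mathfrak L_j$ for large $j$ but not for $j=0$. This is impossible, since $K$ has the same rank in every degree. So $K=\operatorname{ad}\Lambda$.

A homogeneous element of $\mathfrak z'$ acts as $\operatorname{ad}X+\gamma z^{j+1}\partial_z$. It commutes with $K$, so it kills $\Lambda$. Then $KX=\gamma z^j\Lambda\in\mathfrak m\cap\mathfrak z=0$. Hence $\mathfrak z'=\mathfrak z$. In particular $\Omega=Ak^m$ is a central element of $\mathfrak z$.

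*Step 7: $W=U=0$.* By Step 1 it suffices to show that $W\subset U$. This is clear for non-potential systems, so let $m=3$. The spaces $\mathfrak m=\operatorname{im}K$ and $\mathfrak z=\ker K$ are orthogonal for the invariant form of $\mathfrak L$. For $X=[\hat\xi,\hat\eta]$, Lemma 4.5 gives
$$([\Omega,X],\hat\zeta)=(\Omega,[X,\hat\zeta])=0 .$$
So $Ak^3X_{\mathfrak m}\in\mathfrak m_1$ is orthogonal to $\mathfrak m_{-1}$, and therefore zero. By (9), $W\subset U$. ∎

### 4.4 The Jordan algebra and its labels

**Lemma 4.7.** *The triple $(\mathfrak L,\Lambda,\hat V)$ is of type I or II.*

*Proof.* Describe the grading by degrees $s_i$ of the Chevalley generators, as in A4. The operator $K$ is not locally nilpotent, so $\Lambda$ does not lie in the subalgebra of a proper subdiagram. Hence all $s_i\le1$, and $\Lambda$ has a non-zero component in every irreducible summand of $\mathfrak L_1$.

Put $\mathfrak k=\mathfrak z_0$. An ideal of $\mathfrak L_0$ contained in $\mathfrak k$ kills a non-zero vector in each of these summands. So it kills $\mathfrak L_{\pm1}$ and is an ideal of $\mathfrak L$. Therefore:

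$(\dagger)$ *$\mathfrak k$ contains no non-zero ideal of $\mathfrak L_0$.*

Apply $(\dagger)$ to the orthogonal complement of the ideal $\mathfrak m_0+[\mathfrak m_0,\mathfrak m_0]$. We find that $\mathfrak m_0$ generates $\mathfrak L_0$. By Lemma 4.5, $\hat V$ is an abelian $\mathfrak L_0$-submodule of $\mathfrak L_{-1}$. It corresponds to a subset of the nodes with $s_i=1$. This subset is proper, because $\mathfrak L_{-1}$ generates $\mathfrak L_{<0}$.

Write $\mathfrak L_1=\bar V\oplus M$, where $\bar V$ belongs to the same nodes and $M$ to the others. Accordingly write $\Lambda=\Lambda'+E$. Then $[M,\hat V]=0$, and $\mathfrak s=\hat V\oplus\mathfrak L_0\oplus\bar V$ is a reductive subalgebra.

Put $L_\xi=K\hat\xi=[\Lambda',\hat\xi]$; these elements fill $\mathfrak m_0$. An element of $\mathfrak L_0$ commutes with $\Lambda'$ if and only if it is orthogonal to $[\Lambda',\hat V]$, that is, if and only if it lies in $\mathfrak k$. So $\mathfrak k$ kills both $\Lambda'$ and $E$. By $(\dagger)$, $\mathfrak s$ is semisimple and has no ideals inside $\mathfrak L_0$. Its diagram therefore omits exactly one node, which we call $0$, and $M$ is irreducible.

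Let $\rho\in\mathfrak L_0$ act as $1$ on $\hat V$ and as $-1$ on $\bar V$. The algebra $\mathfrak k$ preserves the non-degenerate form $\kappa(\xi,\eta)=(L_\xi,L_\eta)$. So it acts with trace zero on the part of $\hat V$ in each simple ideal of $\mathfrak s$. On each such ideal the invariant form is a multiple of the Killing form. Hence $\rho\perp\mathfrak k$, and $\rho=L_e$ for some $e\in V$. By A1, the formula $[L_\xi,\hat\eta]=\widehat{\xi\circ\eta}$ makes $V$ a semisimple Jordan algebra $J$ with Tits–Kantor–Koecher algebra $\mathfrak s$, and $\Lambda'=\bar e$.

Take a Jordan frame $e_j$ with roots $\gamma_j$, as in A1. The module $M$ has the $\mathfrak k$-fixed vector $E$. By A3 its highest weight $\chi$ lies in the span of the $\gamma_j$. Both $\chi$ and the $\gamma_j$ are finite parts of real roots of $\mathfrak L$, so
$$\mu_j=\frac{2(\chi,\gamma_j)}{(\gamma_j,\gamma_j)},\qquad\nu_j=\frac{2(\chi,\gamma_j)}{(\chi,\chi)}$$
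are integers. They are non-negative because $[\hat e_j,M]=0$. The $\gamma_j$ are orthogonal, so Parseval's identity gives
$$\sum_j\mu_j\nu_j=4 .$$

Let $e_i,e_j$ lie in the same simple ideal of $J$. Then $(\mu_i,\nu_i)$ and $(\mu_j,\nu_j)$ are proportional. By A3, $\mu_i\equiv\mu_j\pmod2$. Also $\nu_i\equiv\nu_j\pmod2$, because some root restricts to $\frac12(\gamma_i-\gamma_j)$. Finally, the diagram is connected, so every simple ideal has some $\mu_j>0$.

Suppose that some $\mu_i=0$. By parity, one pair in the same ideal equals $(2,2)$, and all other pairs vanish. So $J$ is simple and $\chi=\gamma_j$. The finite part of $\alpha_0$ is conjugate to $\chi$, so it is an antidominant long root of $\mathfrak s$, that is, the lowest root. Hence $\mathfrak L=\mathfrak s[\lambda^{\pm1}]$ and $M=\lambda\hat J$. As $E$ is $\mathfrak k$-fixed, $E=\lambda\hat e$ after rescaling $\lambda$. This is type I.

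Otherwise all $\mu_j,\nu_j$ are positive. Two distinct pairs in one ideal would give a product $\mu_j\nu_j\ge9$, so the pairs are constant on each ideal. Then $\chi$ is orthogonal to the roots of $\mathfrak L_0$ and $M=\mathbb CE$. The node $0$ is joined only to the nodes $\alpha_i$, with Cartan integers $-\mu_i,-\nu_i$, and (3) holds. This is type II. ∎

The given system and the flow of $\Omega$ from Theorem 2.1 have the same matrix $A$. Both satisfy (7), so they have the same $\Phi_2$. By Lemma 4.4(i) they coincide. Theorem 2.2 is proved. ∎

## 5 Proof of Theorem 2.3 and Corollary 2.2

By Theorems 2.1 and 2.2, we have to compute the non-degenerate flows of order three.

We have $[K\hat\xi,\hat\eta]=\widehat{\xi\circ\eta}$ and $[K^2\hat\xi,\hat\eta]=L_{\xi\circ\eta}-[L_\xi,L_\eta]$. At $k=1$, formula (7) gives
$$\Phi_2=(p^{-2}+p^{-3})\,\xi\circ\eta+O(p^{-4}).$$
Let $A\xi=a_1\xi$ and $A\eta=a_2\eta$. By (5),
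$$\big(a_1p^3+a_2(1-p)^3-A\big)\Phi_2=(1-p)C(\xi,\eta)+pC(\eta,\xi).$$
The coefficient of $p^0$ in the expansion at infinity is
$$C(\xi,\eta)=(a_1+2a_2)\,\xi\circ\eta . \tag{12}$$
This says that the system has the form (1). It remains to find $A$.

In type I the element $\Lambda|_{\lambda=1}$ is conjugate to a multiple of $L_e$. The centre of its centralizer is one-dimensional, and its adjoint operator has just two non-zero eigenvalues, which are opposite. So $A$ is scalar, and we have case 1.

In type II put $\beta(\xi,\eta)=Q(A\xi,\eta)$. Since $[\Omega,\hat\xi]=K^3\widehat{A\xi}$, formula (6) gives
$$[[\Omega,\hat\xi],\hat\eta]=-\beta(\xi,\eta)E .$$
So the non-degenerate form $\beta$ is symmetric. Applying $(\operatorname{ad}\hat\xi)^3$ to $[\Lambda,\Omega]=0$ gives
$$\beta(\xi,\xi\circ\xi)=\ell(\xi)\beta(\xi,\xi).$$
Put $s=\ell(e)=\frac12\sum r_i\mu_i$ and $\psi=\beta(e,\cdot)\ne0$. Replace $\xi$ by $\xi+te$ and compare powers of $t$:
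$$(2-s)\beta(\xi,\xi)=2\ell(\xi)\psi(\xi)-\psi(\xi\circ\xi),\qquad(3-2s)\psi=\psi(e)\ell,\qquad(1-s)\psi(e)=0 .$$
Hence either $s=1$ and $\psi$ is proportional to $\ell$, or $s=\frac32$ and $\psi(e)=0$.

**Case $s=1$.** Either $J=\mathbb C$, which is KdV, or $J=S_d$ with $d\ge1$ and $\ell=y$. In the latter case $Q=2y^2+\langle\varphi,\varphi\rangle$, and $\beta$ is proportional to $\langle\varphi,\varphi\rangle-y^2$. This gives case 2.

**Case $s=\frac32$.** By (3), $J=\mathbb C^{(1,2)}\oplus S_d$ with $d\ge0$. Here $\ell=\frac w2+y$, and
$$Q=\tfrac34w^2+wy+2y^2+\langle\varphi,\varphi\rangle .$$
By A1 and A2, the form $\kappa(\xi,\eta)=(L_\xi,L_\eta)$ is, up to a factor,
$$\kappa=\tfrac14w^2+y^2+\langle\varphi,\varphi\rangle .$$
The operator $A$ is self-adjoint for $Q$. It is also self-adjoint for $\kappa$, because $\operatorname{ad}\Omega$ and $K$ are commuting skew operators. So $A$ preserves the kernel of $Q-\kappa$, which is $\mathbb C^d$. Hence $\psi=Q(e,A\,\cdot)$ vanishes on $\mathbb C^d$.

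As $\psi(e)=0$, the form $\psi$ is proportional to $y-w$. Then $\beta$ is proportional to $\langle\varphi,\varphi\rangle+wy-y^2$, and $A=Q^{-1}\beta$ is the matrix of case 3.

All three cases occur, since $h=2,4,10$ is prime to 3 for type I, $S_d^{(1,2)}$ and $\mathbb C^{(1,2)}\oplus S_d$ respectively. Theorem 2.3 is proved.

The numbers $a_1+2a_2$ and $a_2+2a_1$ cannot both vanish. So by (12) a non-degenerate system (1) determines its commutative product. The associative algebras in Theorem 2.3 are $\mathbb C$, $S_1$, $\mathbb C\oplus S_0$ and $\mathbb C\oplus S_1$. For each of them $\kappa$ is a Frobenius form and $A$ is self-adjoint. This proves Corollary 2.2. ∎

## 6 Appendix: some facts about Jordan algebras and affine Lie algebras

**A1. Jordan algebras** [11, 6]. Let $\mathfrak s=\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\mathfrak s_1$ be semisimple, with no ideals inside $\mathfrak s_0$. Suppose that $\bar e\in\mathfrak s_1$ and $\hat e\in\mathfrak s_{-1}$ are such that $[\bar e,\hat e]$ acts as $-j$ on $\mathfrak s_j$. Then the product $[[\bar e,X],Y]$ makes $\mathfrak s_{-1}$ a semisimple Jordan algebra with unity $\hat e$, and $\mathfrak s$ is its Tits–Kantor–Koecher algebra.

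The $\mathfrak k$-fixed vectors of a simple Jordan algebra are the multiples of $e$. For any non-degenerate invariant form on $\mathfrak s$,
$$(L_\xi,L_\eta)=\sum_i\frac{\operatorname{tr}_i(\xi\circ\eta)}{(\alpha_i,\alpha_i)}.$$

For a Jordan frame $e_j$, the $L_{e_j}$ span a Cartan subspace of the symmetric pair $(\mathfrak s_0,\mathfrak k)$. Extend it to a Cartan subalgebra. The $\hat e_j$ are root vectors for orthogonal long roots $\gamma_j$. For $e_j\in J_i$, the root $\gamma_j$ is conjugate to $-\alpha_i$ under the Weyl group of $\mathfrak s_0$. The restricted roots of the pair are $\frac12(\gamma_j-\gamma_{j'})$, where $e_j\ne e_{j'}$ lie in one simple ideal.

**A2. Diagrams of type II are affine.** Normalize $(\alpha_i,\alpha_i)=\nu_i/\mu_i$, and put $\chi=\frac12\sum_i\mu_i\sum_{e_j\in J_i}\gamma_j$. Then $\chi$ is orthogonal to the roots of $\mathfrak s_0$, and $(\chi,\alpha_i)=-\nu_i/2$. By (3), $(\chi,\chi)=1$. So $\chi$ and the simple roots of $\mathfrak s$ realize the required Cartan matrix. It is indecomposable, with a positive semidefinite symmetrization of corank one, hence affine.

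**A3. The Cartan–Helgason theorem** [10, Ch. V, Theorem 4.1]. Suppose that an irreducible finite-dimensional $\mathfrak s_0$-module has a non-zero $\mathfrak k$-fixed vector. Take its highest weight $\chi$ for an order compatible with the restricted roots. Then $\chi$ vanishes on the part of the Cartan subalgebra lying in $\mathfrak k$, and $(\chi,\beta)/(\beta,\beta)\in\mathbb Z$ for every restricted root $\beta$.

**A4. Graded Lie algebras.** By Mathieu's theorem [14], an infinite-dimensional graded simple complex Lie algebra $\bigoplus_{j\in\mathbb Z}\mathfrak L_j$ with bounded $\dim\mathfrak L_j$ is $\operatorname{Der}\mathbb C[z]$, $\operatorname{Der}\mathbb C[z^{\pm1}]$, or a loop algebra $\bigoplus\mathfrak g_{j\bmod h}z^j$ with $\mathfrak g$ simple.

A derivation of degree $j$ of a loop algebra has the form $\operatorname{ad}X+\gamma z^{j+1}\partial_z$, with $\gamma=0$ unless $h\mid j$. Indeed, after subtracting its action on the centroid $\mathbb C[z^{\pm h}]$, it descends to a derivation of $\mathfrak g$.

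By [12, Ch. 8], a loop algebra is a derived affine algebra modulo its centre, graded by assigning degrees $s_i\ge0$ to the Chevalley generators. Its invariant form pairs $\mathfrak L_j$ with $\mathfrak L_{-j}$. The algebra $\mathfrak L_0$ is reductive. The space $\mathfrak L_1$ is a sum of pairwise non-isomorphic irreducible $\mathfrak L_0$-modules, one for each node with $s_i=1$. The subalgebra of a proper subdiagram is finite-dimensional and acts locally finitely. For a diagram $X_N^{(r)}$ with marks $a_i$ one has $h=r\sum a_is_i$, which gives the last column of the table (see also [9, Ch. X]).
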